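\documentclass[leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hyp}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\def\R{{\mathbf R}}
\def\N{{\mathbf N}}
\def\T{{\mathbf T}}
\def\Sch{{\mathcal S}}
\def\X{{\mathcal X}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\d{{\partial}}
\def\eps{\varepsilon}
\def\l{\lambda}
\def\si{{\sigma}}
\def\vt{\vartheta}
\def\La{\Lambda}
\numberwithin{equation}{section}

\begin{document}

\title[Ehrenfest time and the $L^2$-critical threshold]{Ehrenfest time for nonlinear coherent states and the $L^2$-critical threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study wave packets of critical size for the semi-classical nonlinear Schr\"odinger equation with a subquadratic potential. If the nonlinearity is $L^2$-subcritical, or $L^2$-critical and either defocusing or below the ground state mass, we prove that the nonlinear coherent state is accurate up to a time $c\log\frac1\eps$. This holds in every dimension, with no assumption on the growth of the envelope. A superposition principle holds on the same time scale. For smooth defocusing $L^2$-supercritical nonlinearities in dimensions two and three, we prove that the known time $\log\log\frac1\eps$ is optimal among estimates which are uniform on bounded sets of data.
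\end{abstract}
\maketitle

\section{Introduction}

We are interested in the limit $\eps\to0$ of the solution to
\begin{equation}\label{eq:NLS}
\left\{\begin{aligned}
i\eps\d_t\psi^\eps+\frac{\eps^2}{2}\Delta\psi^\eps&=V(x)\psi^\eps+\l\eps^{1+d\si/2}|\psi^\eps|^{2\si}\psi^\eps,\quad x\in\R^d,\\
\psi^\eps(0,x)&=\eps^{-d/4}a\Big(\frac{x-x_0}{\sqrt\eps}\Big)e^{i(x-x_0)\cdot\xi_0/\eps}.
\end{aligned}\right.
\end{equation}
Here $\l\ne0$ and $\si>0$, with $\si<2/(d-2)$ if $d\ge3$. The power of $\eps$ in front of the nonlinearity is the critical one, identified by Carles and Fermanian-Kammerer \cite{CF}.

\begin{hyp}\label{hyp:V}
$V\in C^\infty(\R^d;\R)$, and its derivatives of order at least two are bounded.
\end{hyp}

When $\l=0$, a wave packet remains a wave packet up to the Ehrenfest time $c\log\frac1\eps$. We ask for which nonlinearities this time scale survives.

\begin{notation}
We set $F(u)=|u|^{2\si}u$, $\|f\|_{\Sigma^k}=\sum_{|\alpha|+|\beta|\le k}\|y^\alpha\d^\beta f\|_{L^2}$ and $\Sigma=\Sigma^1$. The terms with $\alpha=0$ or $\beta=0$ give an equivalent norm. Positive constants $C,c$ may change from line to line, and never depend on $\eps$ or $t$.
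\end{notation}

\subsection{The envelope equation}
Let $\dot x=\xi$, $\dot\xi=-\nabla V(x)$ be the classical trajectory starting from $(x_0,\xi_0)$, and let $S(t)=\int_0^t(\frac12|\xi|^2-V(x))$. Define $u^\eps$ by
\begin{equation}\label{eq:chg}
\psi^\eps(t,x)=\eps^{-d/4}u^\eps\Big(t,\frac{x-x(t)}{\sqrt\eps}\Big)e^{i(S(t)+\xi(t)\cdot(x-x(t)))/\eps}.
\end{equation}
Then $u^\eps$ solves
\begin{equation}\label{eq:W}
i\d_tu+\frac12\Delta u=W(t,y)u+\l F(u),\quad u_{|t=0}=a,
\end{equation}
with the potential
\[
W=V^\eps(t,y)=\frac1\eps\Big(V(x(t)+\sqrt\eps y)-V(x(t))-\sqrt\eps\,y\cdot\nabla V(x(t))\Big).
\]
The \emph{envelope} $u$ is the solution to \eqref{eq:W} with $W=V^0=\frac12\langle Q(t)y,y\rangle$, where $Q(t)={\rm Hess}\,V(x(t))$. The \emph{nonlinear coherent state} $\varphi^\eps$ is obtained by replacing $u^\eps$ with $u$ in \eqref{eq:chg}. We measure the error in $L^2$, and in the norm $\mathcal H$ of \cite{CF}:
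\[
\|\psi^\eps-\varphi^\eps\|_{L^2}=\|u^\eps-u\|_{L^2},\qquad \|\psi^\eps-\varphi^\eps\|_{\mathcal H}=\|u^\eps-u\|_{\Sigma}.
\]

\subsection{Earlier results}
Following \cite{CF}, say that $(Exp)_k$ holds if $\|u(t)\|_{\Sigma^k}\le Ce^{Ct}$. For $\si\in\N$, the main theorem of \cite{CF} states that $(Exp)_4$ implies $\|\psi^\eps-\varphi^\eps\|_{\mathcal H}\to0$ for $t\le c\log\log\frac1\eps$. The Ehrenfest time is reached there only for $d=\si=1$.

Beyond that case, $(Exp)_k$ was checked under sign or decay conditions on $Q$ \cite{Ca11,Ha}. For general $Q$ and $\l>0$, Carles and Drumond Silva \cite{CS} proved $(Exp)_1$, and a double exponential bound for the higher norms. Longer times are accessible in a scattering regime \cite{Ca16}, and for the logarithmic nonlinearity \cite{CD}. For power nonlinearities and general potentials, we know of no later improvement of the time scale; the question is raised again, for a model with rotation, in \cite{SS}.

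\subsection{Main results}
Let $M_*=\infty$ if $\l>0$. If $\l<0$, let $M_*=\|\Phi\|_{L^2}^2$, where $\Phi$ is the ground state of $-\frac12\Delta\Phi+\Phi=|\l|\Phi^{1+4/d}$. We distinguish two cases:
\begin{itemize}
\item[(A)] $\si<2/d$; or $\si=2/d$ and $\|a\|_{L^2}^2<M_*$.
\item[(B)] $\si>2/d$ and $\l>0$.
\end{itemize}

\begin{theorem}\label{theo:main}
Let $d\ge1$, and assume {\rm(A)}.\\
$1.$ If $a\in\Sigma$, then for all $t\ge0$ and $\eps\in]0,1]$,
\[
\|\psi^\eps(t)-\varphi^\eps(t)\|_{L^2}\le C\eps^{1/6}e^{Ct}.
\]
$2.$ Let $\si\in\N$. Then $(Exp)_k$ holds whenever $a\in\Sigma^k$. If $a\in\Sigma^4$, then
\[
\|\psi^\eps(t)-\varphi^\eps(t)\|_{\mathcal H}\le C\sqrt\eps\,e^{Ct}.
\]
In particular, these errors tend to zero uniformly for $0\le t\le c\log\frac1\eps$.
\end{theorem}

The constants are uniform in $(x_0,\xi_0)$. They are also uniform for $a$ in bounded subsets of $\Sigma$, resp.\ $\Sigma^4$, provided that the mass stays away from $M_*$ when $\si=2/d$.

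The theorem covers the two-dimensional cubic and the one-dimensional quintic equations. The mass condition cannot be dropped, since blow-up occurs at mass $M_*$ when $V=0$. For $\si<2/d$, we follow the one-dimensional argument of \cite{CF}. The main new point is the case $\si=2/d$. There we prove space-time bounds depending only on the mass, by combining theorems of Dodson and Jao.

In case (B), the same proof and the energy estimate of \cite{CS} give the following statement. It is essentially a combination of \cite{CF} and \cite{CS}.

\begin{proposition}\label{prop:B}
In case {\rm(B)}, the two error estimates of Theorem~\ref{theo:main} hold, with the same uniformity, once $e^{Ct}$ is replaced with $\exp(Ce^{Ct})$. The errors tend to zero for $0\le t\le c\log\log\frac1\eps$.
\end{proposition}

One would like to reach the Ehrenfest time in case (B) as well. Our second theorem shows that this uniform statement is false, and that the double logarithm is the right scale.

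\begin{theorem}\label{theo:sharp}
Let $\l>0$. Let $d=2$ and $\si\ge2$ be an integer, or let $d=3$ and $\si=1$. There is a potential $V$, satisfying Assumption~\ref{hyp:V}, with the following property. For every $k$, there exist $C_k>0$, a sequence $\eps_n\to0$, initial points $(x_0^n,\xi_0^n)\to(0,0)$, profiles $a_n\in\Sch(\R^d)$ and times $t_n\ge0$, such that
\[
\|a_n\|_{\Sigma^k}\to0,\qquad t_n\le C_k\log\log\frac1{\eps_n},
\]
and the corresponding solutions satisfy
\[
\|(\psi^{\eps_n}-\varphi^{\eps_n})(t_n)\|_{\mathcal H}\to\infty,\qquad
\|(\psi^{\eps_n}-\varphi^{\eps_n})(t_n)\|_{L^2}\ge\Big(\log\frac1{\eps_n}\Big)^{-C_k}.
\]
\end{theorem}

By a diagonal argument, one can also have $a_n\to0$ in $\Sch(\R^d)$, with $t_n=o(\log\frac1{\eps_n})$. Thus for $d=2,3$, $\l>0$ and $\si\in\N$, the approximation in $\mathcal H$ holds up to the Ehrenfest time, for all potentials and uniformly on bounded sets of data, if and only if $\si\le2/d$.

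The mechanism is the following. The packet is stretched near an unstable equilibrium for a time of order $\log\La$, and is then focused at a turning point. Since $\si>2/d$, focusing makes even small data strongly nonlinear. If the data consist of two counterpropagating waves, a transverse instability then amplifies errors by a factor $e^{\mu\La}$.

\begin{remark}[What is not proved]
In Theorem~\ref{theo:sharp}, the potential is fixed, but the profile and the initial point depend on $n$. We do not decide whether the Ehrenfest time can fail in case (B) for one fixed profile and one fixed initial point. The theorem does not cover $d=1$ or non-integer $\si$.
\end{remark}

\subsection{Nonlinear superposition}
In \cite{CF}, superposition up to the Ehrenfest time is proved for $d=\si=1$, and for two packets with different classical energies. These restrictions can be removed.

\begin{theorem}\label{theo:superposition}
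Let $d\ge1$. Assume $\si<2/d$, or $\si=2/d$ and $\l>0$. Suppose that $\psi^\eps(0)$ is a finite sum of wave packets, with profiles $a_j\in\Sigma$ and pairwise distinct centers $(x_j,\xi_j)$. Let $\varphi_j^\eps$ be the associated nonlinear coherent states. There exist $\gamma,C>0$ such that
\[
\Big\|\psi^\eps(t)-\sum_j\varphi_j^\eps(t)\Big\|_{L^2}\le C\eps^\gamma e^{Ct},\quad t\ge0,\ \eps\in]0,1].
\]
\end{theorem}

\subsection{Outline of the paper}
Section~\ref{sec:stri} gathers a priori estimates, the $L^2$-critical one being proved in Section~\ref{sec:critical}. Theorem~\ref{theo:main} and Proposition~\ref{prop:B} are established in Section~\ref{sec:error}, Theorem~\ref{theo:sharp} in Section~\ref{sec:sharp}, and Theorem~\ref{theo:superposition} in Section~\ref{sec:superposition}.

\section{Strichartz estimates and a priori bounds}\label{sec:stri}

Fix constants $(B_k)_{k\ge2}$. Let $\mathcal W$ be the class of real potentials $W(t,y)$, continuous in $t$ and smooth in $y$, such that
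\[
W(t,0)=0,\quad\nabla W(t,0)=0,\quad|\d_y^\alpha W|\le B_{|\alpha|}\ \text{ for }|\alpha|\ge2.
\]
For suitable $B_k$, the class contains $V^\eps$ for all $\eps\in[0,1]$ and all $(x_0,\xi_0)$.

By \cite{Fu79,Fu80}, the propagator $U(t,s)$ of $-\frac12\Delta+W$ satisfies $\|U(t,s)\|_{L^1\to L^\infty}\le C|t-s|^{-d/2}$ for small $|t-s|$, uniformly in $W\in\mathcal W$. Strichartz estimates therefore hold on intervals of bounded length, with uniform constants \cite{KT}. Equation~\eqref{eq:W} is locally well-posed in $\Sigma$, and in $\Sigma^k$ if $\si\in\N$. The mass is conserved, and the solution exists as long as its $\Sigma$-norm is bounded \cite{Ca11}.

We use the exponents
\[
r=2\si+2,\quad q=\frac{4\si+4}{d\si},\quad\theta=\frac{2\si(2\si+2)}{2-(d-2)\si}.
\]
The pair $(q,r)$ is admissible, $\frac1{q'}=\frac{2\si}\theta+\frac1q$ and $\frac1{r'}=\frac{2\si+1}r$. We have $\theta<q$ if $\si<2/d$, and $\theta=q=r$ if $\si=2/d$. Set $\mathcal Y_t=C([0,t];L^2)\cap L^q([0,t];L^r)$.

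\begin{lemma}\label{lem:lin}
Let $W\in\mathcal W$. Let $w\in\mathcal Y_t$, possibly vector-valued, solve
\[
\Big(i\d_t+\frac12\Delta-W\Big)w=G_1+G_2+f_1+f_2,
\]
where $\|G_1(s)\|_{L^2}\le C\|w(s)\|_{L^2}$ and $\|G_2(s)\|_{L^{r'}}\le g(s)^{2\si}\|w(s)\|_{L^r}$. Then
\[
\|w\|_{\mathcal Y_t}\le e^{C(1+t+\int_0^tg^\theta)}\Big(\|w(0)\|_{L^2}+\|f_1\|_{L^1L^2}+\|f_2\|_{L^{q'}L^{r'}}\Big).
\]
\end{lemma}
\begin{proof}
Split $[0,t]$ into $O(1+t+\int g^\theta)$ intervals $I$ on which $|I|$ and $\|g\|_{L^\theta(I)}$ are small. On each of them, Strichartz and H\"older inequalities allow us to absorb $G_1$ and $G_2$. Then iterate.
\end{proof}

In what follows, $E(t)$ denotes any function of the form $Ce^{Ct}$ in case (A), and of the form $\exp(Ce^{Ct})$ in case (B).

\begin{proposition}\label{prop:apriori}
Let $W\in\mathcal W$ and $a\in\Sigma$. In cases {\rm(A)} and {\rm(B)}, the solution to \eqref{eq:W} is global, and
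\begin{equation}\label{eq:theta}
\int_0^t\|u(s)\|_{L^r}^\theta ds\le
\begin{cases}C(1+t)&\text{in case {\rm(A)}},\\ Ce^{Ct}&\text{in case {\rm(B)}}.\end{cases}
\end{equation}
In case {\rm(A)}, this constant depends on $a$ only through a bound on its mass. Moreover,
\begin{equation}\label{eq:moments}
\sum_{|\beta|\le k}\big(\|\d^\beta u\|_{\mathcal Y_t}+\|y^\beta u\|_{\mathcal Y_t}\big)\le E(t)
\end{equation}
for $k=1$, and for every $k$ such that $a\in\Sigma^k$ if $\si\in\N$. All constants are uniform in $W\in\mathcal W$.
\end{proposition}
\begin{proof}
We work on the maximal interval of existence; \eqref{eq:moments} then gives global existence. If $\si<2/d$ and $|I|\le1$,
\[
\|u\|_{L^q(I;L^r)}\le C\|a\|_{L^2}+C|I|^{2\si(1/\theta-1/q)}\|u\|_{L^q(I;L^r)}^{2\si+1}.
\]
By continuity, the left hand side is bounded on all intervals of a small length depending only on the mass. This gives \eqref{eq:theta}. If $\si=2/d$, \eqref{eq:theta} follows from Theorem~\ref{theo:critical} below. In case (B), as in \cite{CS},
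\[
\frac d{dt}\Big(\frac12\|\nabla u\|_{L^2}^2+\frac12\|yu\|_{L^2}^2+\frac\l{\si+1}\|u\|_{L^r}^r\Big)={\rm Im}\int\bar u\,(y-\nabla W)\cdot\nabla u\le C\|yu\|_{L^2}\|\nabla u\|_{L^2},
\]
and Gronwall's lemma gives \eqref{eq:theta}.

Now let $w=(\d^\beta u,y^\beta u)_{|\beta|\le k}$. The commutators of $\d^\beta$ and $y^\beta$ with $\frac12\Delta-W$, applied to $u$, are bounded in $L^2$ by $C\|w\|_{L^2}$. For $|\beta|\le k$,
\[
\|\d^\beta F(u)\|_{L^{r'}}+\|y^\beta F(u)\|_{L^{r'}}\le C\|u\|_{L^r}^{2\si}\|w\|_{L^r}.
\]
For $k=1$ this is H\"older's inequality. For $\si\in\N$, use also Leibniz' rule and $\|\nabla^ju\|_{L^r}\le C\|u\|_{L^r}^{1-j/k}\|u\|_{W^{k,r}}^{j/k}$. Lemma~\ref{lem:lin} and \eqref{eq:theta} yield \eqref{eq:moments}.
\end{proof}

\section{The $L^2$-critical case}\label{sec:critical}

Here $\si=2/d$ and $p=2+4/d$. A solution on a compact interval $I$ is a function in $C(I;L^2)\cap L^p(I\times\R^d)$ which satisfies Duhamel's formula. The usual local theory follows from Strichartz estimates. A solution can be continued as long as its $L^p$ norm is finite. This norm is small if the linear evolution of the data is small in $L^p$.

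\begin{theorem}\label{theo:critical}
Let $M<M_*$. There exist $\tau_0,C>0$ such that for all $W\in\mathcal W$, every solution to \eqref{eq:W} of mass at most $M$, on an interval $I$ with $|I|\le\tau_0$, satisfies $\|u\|_{L^p(I\times\R^d)}\le C$.
\end{theorem}

For an isotropic quadratic potential, a lens transform reduces this to the case $W=0$. No such reduction exists in general; the problem is the stated motivation of \cite{Jao}. We argue by induction on the mass, in the manner of \cite{KM,Ke}, extracting only one profile.

\subsection{Two known results}
\emph{Dodson's theorem} \cite{Do}. If $W=0$, every solution of mass less than $M_*$ is global and belongs to $L^p(\R\times\R^d)$.

\emph{Jao's refined Strichartz estimate} \cite[Theorems 1.3 and 1.5]{Jao}. There exist $C>0$ and $\gamma_0\in]0,1[$ such that for all $W\in\mathcal W$,
\begin{equation}\label{eq:jao}
\|U(\cdot,0)f\|_{L^p([-1,1]\times\R^d)}\le C\|f\|_{L^2}^{1-\gamma_0}\sup_{|t|\le1,\ g}|\langle U(t,0)f,g\rangle|^{\gamma_0}.
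\end{equation}
Here $g$ ranges over the Gaussians $\ell^{-d/2}e^{i\eta\cdot y}e^{-|y-y_0|^2/(2\ell^2)}$, with $0<\ell\le1$ and $y_0,\eta\in\R^d$.

We need to quote \eqref{eq:jao} only for $d\ge2$. If $d=1$ and $v=U(\cdot,0)f$, apply the two-dimensional estimate to $v(t,y_1)v(t,y_2)$. This bounds $\|v\|_{L^8L^4}$ by the right hand side of \eqref{eq:jao}. Then use $\|v\|_{L^6L^6}\le\|v\|_{L^8L^4}^{2/3}\|v\|_{L^4L^\infty}^{1/3}$ and Strichartz estimates.

\subsection{Proof of Theorem~\ref{theo:critical}}
Call $M$ \emph{good} if $\limsup\|u_n\|_{L^p(I_n\times\R^d)}<\infty$ for all sequences $W_n\in\mathcal W$, $|I_n|\to0$, and all solutions $u_n$ of mass at most $M$. It suffices to show that every $M<M_*$ is good. Small masses are good. Suppose that the supremum $M_c$ of the good masses is less than $M_*$. A diagonal argument gives $W_n,I_n,u_n$ with
\[
|I_n|\to0,\quad\limsup\|u_n\|_{L^2}^2\le M_c,\quad\|u_n\|_{L^p(I_n\times\R^d)}\to\infty.
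\]
We pass to subsequences without further notice.

\smallbreak\noindent\emph{Step 1: choice of a frame.}
The following operations preserve the mass, the $L^p$ norm and the class $\mathcal W$: time translations; the change of unknown \eqref{eq:chg}, with $\eps=1$, along a classical trajectory of $W$; the rescaling $u\mapsto\ell^{d/2}u(\ell^2t,\ell y)$ with $\ell\le1$, which turns $W$ into $\ell^2W(\ell^2t,\ell y)$.

The linear evolution of $u_n(\min I_n)$ does not tend to zero in $L^p(I_n\times\R^d)$. Rescale $I_n$ to $[-1,1]$ and apply \eqref{eq:jao}. We find a time in $I_n$, and a Gaussian of width $\ell_n\le(|I_n|/2)^{1/2}$, whose scalar product with this linear evolution stays away from zero. Use the above operations to bring this time to $0$ and this Gaussian to $e^{-|y|^2/2}$. Keeping the same notation, we now have
\[
0\in I_n=[\alpha_n,\beta_n],\quad|I_n|\ge2,\quad|W_n|\le C\ell_n^4|y|^2,\quad\ell_n\to0,
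\]
and $f_n:=U_n(0,\alpha_n)u_n(\alpha_n)\rightharpoonup\phi\ne0$ in $L^2$. By scale invariance, the dispersive and Strichartz estimates hold on the whole of $I_n$, uniformly in $n$.

Let $\alpha_n\to\alpha$, $\beta_n\to\beta$, and $I=]\alpha,\beta[$, which may be unbounded. Functions are extended by zero in time. Define
\[
\mathcal E_nf={\bf 1}_{I_n}(t)U_n(t,0)f,\qquad\mathcal D_nG=-i\l{\bf 1}_{I_n}(t)\int_{\alpha_n}^tU_n(t,s)G(s)ds.
\]
Define $\mathcal E,\mathcal D$ likewise, with $I$ and the free group. Then $u_n=\mathcal E_nf_n+\mathcal D_nF(u_n)$.

The operators $\mathcal E_n:L^2\to L^p$ and $\mathcal D_n:L^{p'}\to L^p$ are uniformly bounded. They converge strongly to $\mathcal E$ and $\mathcal D$, and so do their adjoints. Indeed, let $f\in\Sch$. For bounded $|t-s|$, $U_n(t,s)f$ is bounded in $\Sigma$, and converges to $e^{i(t-s)\Delta/2}f$ in $L^2$ by Duhamel's formula, hence in $L^p(\R^d)$. Moreover $\|U_n(t,s)f\|_{L^p(\R^d)}\le C_f\langle t-s\rangle^{-2/p}$ on $I_n$. Dominated convergence gives the claim on test functions, and we conclude by density.

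\smallbreak\noindent\emph{Step 2: two solutions.}
Since $\|\phi\|_{L^2}^2\le M_c<M_*$, the local theory near $t=\alpha$ and Dodson's theorem give $v\in L^p$ such that $v=\mathcal E\phi+\mathcal DF(v)$. By Step 1,
\begin{equation}\label{eq:v}
v=\mathcal E_n\phi+\mathcal D_nF(v)+o(1)\quad\text{in }L^p.
\end{equation}
Next, $\limsup\|f_n-\phi\|_{L^2}^2\le M_c-\|\phi\|_{L^2}^2<M_c$. We apply the definition of $M_c$ in the original frame. For large $n$, the solution to
\begin{equation}\label{eq:wn}
w_n=\mathcal E_n(f_n-\phi)+\mathcal D_nF(w_n)
\end{equation}
exists on all of $I_n$, and is bounded in $L^p$.

\smallbreak\noindent\emph{Step 3: $(w_n)$ is precompact in $L^2_{\rm loc}(I\times\R^d)$.}
Fix a compact interval $J\subset I$ and a ball $B$. Let $\chi_R=\chi(y/R)$ be a smooth cut-off, equal to $1$ on $B$. Then
\[
\Big(i\d_t+\frac12\Delta\Big)(\chi_Rw_n)=\Big(\chi_RW_n-\frac12\Delta\chi_R\Big)w_n+\l\chi_RF(w_n)+\sum_j\d_j(w_n\d_j\chi_R).
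\]
Apply the free Duhamel formula on $J$, with $R$ fixed. The first source term is bounded in $L^1L^2$, and the second in $L^{p'}$. By local smoothing \cite{CoSa}, Strichartz estimates and the Christ--Kiselev lemma \cite{CK}, their contributions and that of the data are bounded in $L^2(J;H^{1/2}(B))$. The time derivatives of these contributions are bounded in $L^1(J;H^{-k}(B))$ for some $k$. So they are precompact in $L^2(J\times B)$, by the Aubin--Lions--Simon lemma.

For the last term, write $y=(y_j,y')$. We use the estimate
\[
\Big\|\d_j\int_{\min J}^te^{i(t-s)\Delta/2}G(s)ds\Big\|_{L^\infty_{y_j}L^2_{t,y'}}\le C\|G\|_{L^1_{y_j}L^2_{t,y'}}.
\]
It is proved in \cite{KPV} for $d=1$, and extends to all $d$ by Plancherel's theorem in $y'$. For $G=w_n\d_j\chi_R$, the right hand side is $O(R^{-1/2})$, uniformly in $n$. Since $R$ is arbitrary, precompactness follows.

\smallbreak\noindent\emph{Step 4: conclusion.}
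We use the following stability property. If $v_n$ is bounded in $L^p$ and
\begin{equation}\label{eq:stab}
e_n=\mathcal D_n\big(F(v_n+e_n)-F(v_n)\big)+o(1)\quad\text{in }L^p,
\end{equation}
with $e_n\in L^p$, then $e_n\to0$ in $L^p$. To see this, split $\R$ into a bounded number of consecutive intervals $J_i$ on which $\|v_n\|_{L^p}\le\eta\ll1$. The norms $\epsilon_i=\|e_n\|_{L^p(J_i\times\R^d)}$ satisfy
\[
\epsilon_i\le o(1)+C\sum_{i'\le i}(\eta+\epsilon_{i'})^{4/d}\epsilon_{i'}.
\]
The same holds when $J_i$ is replaced with an initial segment. Continuity and induction on $i$ give $\epsilon_i\to0$.

By Step 3, $w_n\to w$ almost everywhere and weakly in $L^p$, and $F(w_n)\rightharpoonup F(w)$ in $L^{p'}$. Since the adjoints converge strongly, we may pass to the weak limit in \eqref{eq:wn}. We find $w=\mathcal DF(w)$, so $w=0$ by the same splitting argument. Now
\[
|F(v+w_n)-F(v)-F(w_n)|\le C\big(|v||w_n|^{4/d}+|v|^{4/d}|w_n|\big).
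\]
The right hand side tends to zero in $L^{p'}$, because $w_n$ is bounded in $L^p$ and tends to zero almost everywhere. By \eqref{eq:v} and \eqref{eq:wn}, $v_n=v+w_n$ and $e_n=u_n-v_n$ satisfy \eqref{eq:stab}. Hence $u_n$ is bounded in $L^p$, a contradiction.\qed

\section{Proof of Theorem~\ref{theo:main} and Proposition~\ref{prop:B}}\label{sec:error}

Proposition~\ref{prop:apriori} applies to both $u$ and $u^\eps$, and contains the statement on $(Exp)_k$. By Taylor's formula,
\[
|V^\eps-V^0|\le C\sqrt\eps|y|^3,\qquad|\nabla(V^\eps-V^0)|\le C\sqrt\eps|y|^2.
\]
We apply Lemma~\ref{lem:lin} with $g=C(\|u\|_{L^r}+\|u^\eps\|_{L^r})$. By \eqref{eq:theta}, the exponential factor is of the form $E(t)$.

Let $a\in\Sigma$. Take $\chi\in C_0^\infty(\R^d;[0,1])$ equal to $1$ on the unit ball, and set $\chi_R=\chi(y/R)$, $R\ge1$. The function $w=u^\eps-\chi_Ru$ solves
\[
\Big(i\d_t+\frac12\Delta-V^\eps\Big)w=\l\big(F(u^\eps)-F(\chi_Ru)\big)+f_1+f_2,
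\]
where
\[
f_1=(V^\eps-V^0)\chi_Ru-\nabla\chi_R\cdot\nabla u-\frac12u\Delta\chi_R,\qquad f_2=\l\big(F(\chi_Ru)-\chi_RF(u)\big).
\]
We have
\[
\|f_1\|_{L^2}\le C(\sqrt\eps R^2+R^{-1})\|u\|_\Sigma,\qquad|f_2|\le CR^{-1}|u|^{2\si}|yu|,
\]
and $\|(1-\chi_R)u\|_{L^2}\le R^{-1}\|yu\|_{L^2}$. Lemma~\ref{lem:lin} and \eqref{eq:moments} give
\[
\|u^\eps(t)-u(t)\|_{L^2}\le(\sqrt\eps R^2+R^{-1})E(t).
\]
The first estimate follows by taking $R=\eps^{-1/6}$.

Now let $\si\in\N$ and $a\in\Sigma^4$, and take $w=u^\eps-u$. The source $(V^\eps-V^0)u$ is bounded in $\Sigma$ by $C\sqrt\eps\|u\|_{\Sigma^4}\le\sqrt\eps E(t)$. Lemma~\ref{lem:lin} first gives $\|w\|_{\mathcal Y_t}\le\sqrt\eps E(t)$. Apply it again to $(w,\nabla w,yw)$, using
\[
|\nabla(F(u^\eps)-F(u))|\le C|u^\eps|^{2\si}|\nabla w|+C(|u|+|u^\eps|)^{2\si-1}|\nabla u||w|.
\]
Since $H^1\subset L^r$, the last term is bounded in $L^{q'}L^{r'}$ by $E(t)\|w\|_{\mathcal Y_t}$, and we treat it as a source. We obtain $\|w(t)\|_\Sigma\le\sqrt\eps E(t)$.\qed

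\section{The supercritical case: proof of Theorem~\ref{theo:sharp}}\label{sec:sharp}

In this section, $d,\si,\l$ are as in Theorem~\ref{theo:sharp}, and $s_c=\frac d2-\frac1\si\in]0,1[$.

Several ingredients have a history. Hyperbolicity on a resonant rectangle of frequencies underlies \cite{CKSTT}; see \cite{CaSe} for the transverse instability of one-dimensional waves. Multiphase profiles are used in \cite{CDS}. Rescaling an instability to small supercritical data goes back to \cite{CCT}, and our passage from linear to nonlinear instability is in the spirit of \cite{Gr}.

\subsection{The potential}
Choose $\mathsf V\in C^\infty(\R)$ with $\mathsf V(x)=-x^2/2$ for $x\le1$, $\mathsf V<0$ on $[1,2]$, and $\mathsf V(x)=\frac12(x-2)^2-\frac12$ for $x\ge2$. Write $x=(x_1,x')$, and set
\[
V_0(x)=\mathsf V(x_1)+\frac12\mathsf V''(x_1)|x'|^2\chi(x'),
\]
where $\chi\in C_0^\infty$ equals $1$ for $|x'|\le1$. This potential satisfies Assumption~\ref{hyp:V}.

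Let $x(t)=X(t)e_1$, $t\le0$, be the trajectory with $X(0)=3$ and $\dot X(0)=0$. It has zero energy. We have $\dot X>0$ for $t<0$, $X(t)=2+\cos t$ on $[-\pi/2,0]$, and $X(t)=ce^t$ for $t$ near $-\infty$. Moreover $Q(t)=\mathsf V''(X(t)){\rm Id}$. We shift time, and prescribe the data at a time $-T$, at the point $(x(-T),\dot x(-T))$.

Call $V$ \emph{admissible} if $V-V_0$ is bounded with all its derivatives, is $O(|x'|^3)$, and is supported in $\{x_1\le X(t_0)\}$ for some $t_0\in[-1,-\frac12[$. All admissible potentials have the same trajectory $x(t)$ and the same $Q$. So for given data they have the same envelope $u$.

\begin{proposition}\label{prop:step}
Let $k\ge2$, and let $K$ be large enough in terms of $k,d,\si$. Let $V$ be admissible and $L\ge1$. For all large $\La$, there exist:
\begin{itemize}
\item $\eps>0$, with $\La^{-1}\log\frac1\eps$ tending to a positive limit as $\La\to\infty$;
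\item times $T=K\log\La+O(1)$ and $t_2\in]-1,0[$;
\item $a\in\Sch(\R^d)$, with $\|a\|_{\Sigma^k}\le1/\La$;
\item an admissible $\tilde V$, with $\|\tilde V-V\|_{C^j}\le C_j\eps^{L-j/2}$ for all $j$,
\end{itemize}
such that the solutions $u^\eps,\tilde u^\eps$ associated with $V,\tilde V$, and equal to $a$ at time $-T$, satisfy
\[
\|\tilde u^\eps(t_2)-u^\eps(t_2)\|_{L^2(|y|\le\La^{41-K})}\ge\La^{-s_cK-70}.
\]
\end{proposition}

In the proof of this proposition, constants may depend on $k,K,L,V$, but not on $\La$. We shall use the following stability lemma.

\begin{lemma}\label{lem:S}
Let $j\ge2$, $0<\hbar\le1$ and $W\in\mathcal W$. Let $I$ be a compact interval with an endpoint $t'$. Let $u\in C(I;\Sigma^j)$ solve the equation in \eqref{eq:W}, and let $u_{\rm app}\in C(I;\Sigma^j)$ solve it up to a residual $f$. Set
\begin{align*}
\mathcal N&=\int_I\Big(1+\sum_{|\beta|\le j}\hbar^{|\beta|}\|\d^\beta u_{\rm app}\|_{L^\infty}\Big)^{2\si}dt,\\
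\eta&=\|(u-u_{\rm app})(t')\|_{\Sigma^j}+\|f\|_{L^1(I;\Sigma^j)}.
\end{align*}
There is $C$, depending on $W$ only through $B_2,\dots,B_j$, such that $\eta e^{C\mathcal N}<\hbar^{2j}$ implies $\sup_I\|u-u_{\rm app}\|_{\Sigma^j}\le\hbar^{-j}e^{C\mathcal N}\eta$.
\end{lemma}
\begin{proof}
Let $w=u-u_{\rm app}$ and $\|w\|_\hbar=\sum_{|\alpha|+|\beta|\le j}\hbar^{|\alpha|+|\beta|}\|y^\alpha\d^\beta w\|_{L^2}$. Commutators with $\frac12\Delta-W$ are bounded by $C\|w\|_\hbar$. Multiplication by $u_{\rm app}$ has norm at most $C\sum\hbar^{|\beta|}\|\d^\beta u_{\rm app}\|_{L^\infty}$. Since $\Sigma^j$ is an algebra, a product of $l\ge2$ factors $w$ or $\bar w$ has norm at most $C\hbar^{-jl}\|w\|_\hbar^l$. This is $O(\|w\|_\hbar)$ as long as $\|w\|_\hbar\le\hbar^{2j}$. The $L^2$ energy estimate, Gronwall's lemma and a continuity argument conclude.
\end{proof}

\subsection{Lens transform and choice of the parameters}
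Set
\[
R=\La^K,\quad h=\La^{-26},\quad N=\La^3,\quad t_2=-\La^{41-2K},\quad\rho(t)=R\dot X(t).
\]
We have $\ddot\rho+\mathsf V''(X)\rho=0$, and $\rho=R|\sin t|$ on $[-1,0]$. Define $T$ by $\rho(-T)=1$, with $-T$ in the region where $X=ce^t$. The lens transform (see e.g.\ \cite{Ca11})
\begin{equation}\label{eq:lens}
u(t,y)=m\rho^{-d/2}e^{i\dot\rho|y|^2/(2\rho)}v(t,z),\quad z=y/\rho,
\end{equation}
turns \eqref{eq:W} into
\begin{equation}\label{eq:lens2}
i\d_tv+\frac1{2\rho^2}\Delta v=\l m^{2\si}\rho^{-d\si}F(v)+(W-V^0)(t,\rho z)v.
\end{equation}

Let $t_0$ be associated with $V$, and fix $t_0<t_1<t_*<t_0'<-\frac12$. On $[t_1,t_2]$, introduce a fast time, a nonlinear time, and the ratio of their derivatives:
\[
s(t)=\int_{t_1}^t\frac{dt'}{h^2\rho^2},\qquad\tau(t)=\l m^{2\si}\int_{t_1}^t\frac{dt'}{\rho^{d\si}},\qquad\kappa=\frac{\dot\tau}{\dot s}.
\]
Choose $m>0$ so that $\tau(t_2)=\La$. Then $m^{2\si}\asymp\La R^{d\si}|t_2|^{d\si-1}$, that is,
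\[
m\asymp\La^{C_1-s_cK},\qquad C_1=\frac{41(d\si-1)+1}{2\si}.
\]
Since $d\si>2$, $\kappa$ is increasing. Moreover
\begin{equation}\label{eq:param}
s(t_2)\asymp\La^{11},\qquad\kappa(t_2)\asymp\La^{-10},\qquad\rho(t_2)\le\La^{41-K}.
\end{equation}
We take $K\ge100$ so large that $mh^{-k}\le\La^{-2}$ for large $\La$. Note that $s$ and $\tau$ tend to zero uniformly on $[t_1,t_0']$.

Let $c_\si$ be the mean value of $\cos^{2\si}$, and set
\[
\nu=\frac{2\si+1}{\si+1}c_\si,\qquad\mu=\frac{\si\sqrt{2\si+1}}{\si+1}c_\si,\qquad\delta=\La^{-12}e^{-\mu\La}.
\]
Define $\eps$ by $\eps^{L-1/2}R=\delta$. Take $\zeta\in C_0^\infty(]X(t_1),X(t_0')[)$ equal to $1$ near $X(t_*)$, and let $\rho_*=\rho(t_*)$. We set $\tilde V=V+P$, where
\[
P(x)=\eps^L\zeta(x_1)\exp\Big(-\frac{(x_1-X(t_*))^2}{\eps\rho_*^2}\Big)\sin^4\Big(\frac{x_2}{\sqrt\eps\rho_*h}\Big).
\]
Then $\tilde V$ is admissible. Since $\rho_*h\ge1$, we have $\|P\|_{C^j}\le C_j\eps^{L-j/2}$. Also $\tilde V^\eps=V^\eps+\eps^{-1}P(x(t)+\sqrt\eps y)$.

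\subsection{The profile equation}
On $[t_1,t_2]$, we look for $v$ in the form $\mathsf v(t,z,\vt(z))$, where $\mathsf v$ is $2\pi$-periodic in $\vt\in\R^2$, and
\[
\vt(z)=\Big(\frac{z_1+z_2}h,\frac{z_1-z_2}h\Big).
\]
The Laplacian becomes $h^{-2}(2\Delta_\vt+\mathcal T)$, with
\[
\mathcal T=2h(\d_{z_1}+\d_{z_2})\d_{\vt_1}+2h(\d_{z_1}-\d_{z_2})\d_{\vt_2}+h^2\Delta_z.
\]

Let $H$ be the Hilbert space on $\T^2$ with norm $\|f\|_H^2=\sum_n\langle n\rangle^4e^{2|n|}|\hat f(n)|^2$. It is an algebra. Let $\X$ be the space of smooth maps $Z:\R^d\to H$ such that each $e^{\sqrt{|z|}}\d^\alpha Z$ vanishes at infinity, and
\[
\|Z\|_\X=\sum_\alpha\frac{\La^{-|\alpha|}}{\alpha!}\sup_ze^{\sqrt{|z|}}\|\d^\alpha Z(z)\|_H<\infty.
\]
Let $\|\cdot\|_\flat$ be the same norm without the weight, so that $\|Z_1Z_2\|_\X\le C\|Z_1\|_\flat\|Z_2\|_\X$. Let $H_0,\X_0$ be the subspaces of functions which do not depend on $\vt_2$. The group $e^{is\Delta_\vt}$ is isometric, strongly continuous and $2\pi$-periodic on $\X$.

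Take $\chi_0\in C_0^\infty(\R^d)$ of Gevrey class $3/2$, equal to $1$ near the origin, and set
\[
\mathcal T_N=\mathcal T\,\chi_0(D_z/N)\,{\bf 1}_{|D_\vt|\le N}.
\]
The Fourier transform of $\chi_0$ and its derivatives are $O(e^{-c|z|^{2/3}})$. Therefore
\begin{equation}\label{eq:TN}
\|\mathcal T_NZ\|_\X\le ChN^2\|Z\|_\X,\qquad\|(\mathcal T-\mathcal T_N)Z\|_{L^2_zL^\infty_\vt}\le Ce^{-c\La^2}\|Z\|_\X.
\end{equation}
For the second estimate, the modes $|n|>N$ contribute $O(e^{-N/2})$. By Plancherel's theorem, the frequencies $|\xi|\ge cN$ in $z$ contribute at most $(C/N)^j(j+2)!\,\La^{j+2}$, for every $j\ge1$. Take $j$ to be a small multiple of $\La^2$.

To describe $P$, let $b(t)=(X(t)-X(t_*))/(\sqrt\eps\rho_*)$, and
\[
\mathsf p(t,z,\vt)={\bf 1}_{|b(t)|\le\La^5}\,\eps^{L-1}e^{-(b+\rho z_1/\rho_*)^2}\sin^4\Big(\frac{\vt_1-\vt_2}2+\Big(\frac\rho{\rho_*}-1\Big)\frac{z_2}h\Big).
\]
The time window $|b|\le\La^5$ has length $O(\La^5\sqrt\eps R)$, which is exponentially small in $\La$. In this window, $|\rho/\rho_*-1|\le h$, so $\|\mathsf p(t)\|_\flat\le C\eps^{L-1}$. Hence
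\begin{equation}\label{eq:p}
\int\|\mathsf p\|_\flat dt\le C\La^5\delta,\qquad\mathsf p(t,0,\vt)=\gamma(t)\sin^4\frac{\vt_1-\vt_2}2,
\end{equation}
where $\gamma\ge0$ and $\int\gamma\,dt=(\sqrt\pi+o(1))\delta$.

With $A(z)=e^{-|z|^2}$, consider
\begin{equation}\label{eq:profile}
i\d_t\mathsf v+\dot s\Big(\Delta_\vt+\frac12\mathcal T_N\Big)\mathsf v=\dot\tau F(\mathsf v)+\mathsf p\mathsf v,\qquad\mathsf v(t_1)=A(z)\cos\vt_1.
\end{equation}
We denote its solution by $\tilde{\mathsf v}$, and we write $\mathsf v$ for the solution with $\mathsf p$ replaced by $0$.

\begin{lemma}\label{lem:inst}
For large $\La$, $\mathsf v$ and $\tilde{\mathsf v}$ exist on $[t_1,t_2]$ and are bounded in $\X$, uniformly in $\La$. Moreover,
\[
\|\tilde{\mathsf v}-\mathsf v\|_\X\le C\La^{-7},\qquad\|(\tilde{\mathsf v}-\mathsf v)(t_2,0,\cdot)\|_{L^2(\T^2)}\ge c\La^{-12}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: averaging.}
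For $Z=e^{-is\Delta_\vt}\mathsf v$, \eqref{eq:profile} is an ordinary differential equation in $\X$:
\[
\dot Z=-i\dot\tau\mathcal F(s,Z)+\frac i2\dot s\,\mathcal T_NZ-i\mathcal PZ.
\]
Here $\mathcal F(s,Z)=e^{-is\Delta_\vt}F(e^{is\Delta_\vt}Z)$ and $\mathcal P=e^{-is\Delta_\vt}\mathsf p\,e^{is\Delta_\vt}$. Let $\mathcal F_0$ be the mean value of $\mathcal F$ in $s$, and let $G(s,Z)=\int_0^s(\mathcal F-\mathcal F_0)ds'$. These are real polynomial maps in $Z$, bounded on bounded sets uniformly in $s$. Set $Y=Z+i\kappa G(s,Z)$. Since $\kappa\dot s=\dot\tau$,
\begin{equation}\label{eq:Y}
\dot Y=-i\dot\tau\mathcal F_0(Y)+\mathcal R(t,Z)+\mathsf f,\qquad\mathsf f=-i\mathcal PZ+i\kappa\,\d_ZG[-i\mathcal PZ],
\end{equation}
where
\[
\mathcal R=i\dot\tau\big(\mathcal F_0(Y)-\mathcal F_0(Z)\big)+\frac i2\dot s\,\mathcal T_NZ+i\dot\kappa G+i\kappa\,\d_ZG\Big[-i\dot\tau\mathcal F+\frac i2\dot s\,\mathcal T_NZ\Big].
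\]
We work in a fixed large ball of $\X$; the estimates below show that the solutions do not leave it. On this ball, $\mathcal R(t,\cdot)$ and its Lipschitz constant are bounded by
\[
e(t)=C(\kappa\dot\tau+\dot\kappa+hN^2\dot s),\qquad\int_{t_1}^{t_2}e(t)dt\le C\La^{-9},
\]
by \eqref{eq:param} and \eqref{eq:TN}. The map $Z\mapsto Y$ is within $C\La^{-10}$ of the identity in $C^1$, and $Y(t_1)=Z(t_1)$.

\smallbreak\noindent\emph{Step 2: the linearized averaged equation.}
Let $g=A^{2\si}$, and let $\Pi_l$ be the projection on the Fourier modes $|n|^2=l$. We have $\Pi_1\cos^{2\si+1}\vt_1=\nu\cos\vt_1$. Hence $Y_0=Ae^{-i\nu g\tau}\cos\vt_1$ solves $\dot Y_0=-i\dot\tau\mathcal F_0(Y_0)$.

Linearize about $Y_0$, and write the unknown as $e^{-i\nu g\tau}w$. With $\omega=\cos^{2\si}\vt_1$, we find $\d_\tau w=g(z)\mathcal Lw$, where
\[
\mathcal Lw=-i\Big((\si+1)\sum_l\Pi_l\omega\Pi_lw+\si\sum_{l+l'=2}\Pi_l\omega\overline{\Pi_{l'}w}-\nu w\Big).
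\]
In the second sum only $l=l'=1$ contributes, because $\omega$ does not depend on $\vt_2$. Thus $\mathcal L$ is a bounded real-linear operator on $H$, which preserves the range of each $\Pi_l$. For $l\ne1$, it is skew-adjoint there.

On the range of $\Pi_1$, the operator $\Pi_1\omega$ has the eigenvectors $\cos\vt_1$, $\sin\vt_1$, $\cos\vt_2$, $\sin\vt_2$. The eigenvalues are $\beta=\nu$, $\nu/(2\si+1)$, $c_\si$, $c_\si$. The corresponding coefficient $w_1+iw_2$ of $w$ evolves under $\mathcal L$ by
\[
w_1'=(\beta-\nu)w_2,\qquad w_2'=-\big((2\si+1)\beta-\nu\big)w_1.
\]
The first two blocks are nilpotent. The last two have the eigenvalues $\pm\mu$. Therefore, for $\tau\ge0$,
\[
\|e^{\tau\mathcal L}\|_{H\to H}\le Ce^{\mu\tau},\qquad\|e^{\tau\mathcal L}\|_{H_0\to H_0}\le C(1+\tau).
\]
Let $\Gamma(w)=w_2-\sqrt{2\si+1}\,w_1$, where $w_1+iw_2$ is the coefficient of $\cos\vt_2$. Then $\Gamma\circ\mathcal L=\mu\Gamma$.

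We have $0<g\le g(0)=1$, and $\sum_{\alpha\ne0}\frac{\La^{-|\alpha|}}{\alpha!}\|\d^\alpha g\|_{L^\infty}\le C/\La$. Expand
\[
e^{\tau g(z+z')\mathcal L}=e^{\tau g(z)\mathcal L}e^{\tau(g(z+z')-g(z))\mathcal L}
\]
in powers of $z'$. For $\tau\le\La$, the derivatives in $z$ cost only a factor $e^{C\tau/\La}\le C$ in the norm of $\X$. The same applies to $e^{\pm i\nu g\tau}$. So $Y_0$ is bounded in $\X$, and the propagator $\mathcal U$ of the linearized equation satisfies, for $t_1\le t'\le t\le t_2$,
\begin{equation}\label{eq:U}
\|\mathcal U(t,t')\|_{\X\to\X}\le Ce^{\mu(\tau(t)-\tau(t'))},\qquad\|\mathcal U(t,t')\|_{\X_0\to\X_0}\le C\La.
\end{equation}

\smallbreak\noindent\emph{Step 3: the unperturbed solution.}
When $\mathsf p=0$, the solution stays in $\X_0$. By \eqref{eq:Y} and \eqref{eq:U},
\[
\|Y-Y_0\|_\X\le C\La\Big(\La^{-9}+\int_{t_1}^t\dot\tau\|Y-Y_0\|_\X^2\Big).
\]
By continuity, $\|Y-Y_0\|_\X\le C\La^{-8}$ on $[t_1,t_2]$.

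\smallbreak\noindent\emph{Step 4: the perturbed solution.}
Let $\Theta=\tilde Y-Y$, and let $\mathsf f$ be the source in \eqref{eq:Y} for the perturbed solution. Then
\[
\Theta(t)=\int_{t_1}^t\mathcal U(t,t')(\mathsf f+\mathsf r)(t')dt',\qquad\|\mathsf r\|_\X\le C\big(e+\dot\tau\La^{-8}+\dot\tau\|\Theta\|_\X\big)\|\Theta\|_\X.
\]
By \eqref{eq:p}, $\int\|\mathsf f\|_\X\le C\La^5\delta$. Suppose that $\|\Theta\|_\X\le C'\La^5\delta e^{\mu\tau}$ up to some time, with $C'$ a large constant. Since $\delta e^{\mu\La}=\La^{-12}$, the factor in parentheses has integral $O(\La^{-7})$. By \eqref{eq:U} and continuity, the supposed bound holds up to $t_2$. Consequently $\|\Theta\|_\X\le C\La^{-7}$, and
\begin{equation}\label{eq:Theta}
\Big\|\Theta(t_2)-\int_{t_1}^{t_2}\mathcal U(t_2,t)\mathsf f(t)dt\Big\|_\X\le C\La^{-14}.
\end{equation}

We evaluate the integral at $z=0$. On the time support of $\mathsf p$, we have $s\to0$, $\tau\to0$, and $\tilde Z(t,0)=\cos\vt_1+o(1)$ in $H$. Thus
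\[
\mathsf f(t,0)=\gamma(t)\Big(-i\sin^4\frac{\vt_1-\vt_2}2\cos\vt_1+o(1)\Big).
\]
The coefficient of $\cos\vt_2$ in $\sin^4\frac{\vt_1-\vt_2}2\cos\vt_1$ is $-\frac14$. Using $g(0)=1$, $\Gamma\circ\mathcal L=\mu\Gamma$ and \eqref{eq:Theta}, we obtain
\[
\Gamma\big(e^{i\nu\La}\Theta(t_2,0)\big)=\Big(\frac{\sqrt\pi}4+o(1)\Big)\delta e^{\mu\La}+O(\La^{-14})\ge c\La^{-12}.
\]
Finally $\|\tilde Z-Z-\Theta\|_\X\le C\La^{-17}$, and $\Gamma$ is bounded on $L^2(\T^2)$. The lemma follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:step}}
\emph{Step 1: the initial data.}
Solve \eqref{eq:lens2} with $W=V^0$ backward on $[-T,t_1]$, from $v(t_1,z)=A(z)\cos\vt_1(z)$. Energy estimates give
\[
\Big|\frac d{dt}\|v\|_{\Sigma^j}\Big|\le C_j\Big(\rho^{-2}+\rho^{-d\si}(m\|v\|_{L^\infty})^{2\si}\Big)\|v\|_{\Sigma^j}.
\]
On this interval $\rho\asymp e^{t+T}$, so $\rho^{-2}$ and $\rho^{-d\si}$ have bounded integrals. Since $mh^{-2}\to0$, a continuity argument with $j=2$ gives $m\|v\|_{L^\infty}\le1$. Then $\|v\|_{\Sigma^j}\le C_jh^{-j}$ for all $j$.

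Let $u_{\rm app}$ be given by \eqref{eq:lens}. It is bounded in $L^\infty$, each of its $\Sigma^j$ norms is bounded by a power of $\La$, and $\|u_{\rm app}(-T)\|_{\Sigma^k}\le Cmh^{-k}\le C\La^{-2}$.

Let $u^\eps$ be the exact solution for the potential $V^\eps$ such that $u^\eps(t_1)=u_{\rm app}(t_1)$, and \emph{define} $a=u^\eps(-T)$. By Proposition~\ref{prop:apriori}, applied backward in time, $a\in\Sch$. The residual of $u_{\rm app}$ in this equation is bounded in $\Sigma^j$ by $C\sqrt\eps\|u_{\rm app}\|_{\Sigma^{j+3}}$. Apply Lemma~\ref{lem:S}, with $\hbar$ a negative power of $\La$ such that $\mathcal N=O(T)=O(\log\La)$. For every $j$,
\[
\sup_{[-T,t_1]}\|u^\eps-u_{\rm app}\|_{\Sigma^j}\le\sqrt\eps\,\La^{C_j}.
\]
Since $\eps$ is exponentially small in $\La$, we get $\|a\|_{\Sigma^k}\le1/\La$. Moreover, $u^\eps$ satisfies the same bounds as $u_{\rm app}$.

For $t\le t_1$, the function $\tilde V^\eps-V^\eps$ is bounded in $C^2$ and supported in $|y|\ge c/\sqrt\eps$. Hence, for every $j$,
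\[
\|(\tilde V^\eps-V^\eps)u^\eps\|_{\Sigma^2}\le C_j\eps^{j/2}\|u^\eps\|_{\Sigma^{j+2}}.
\]
Lemma~\ref{lem:S} in $\Sigma^2$ then gives
\begin{equation}\label{eq:t1}
\|\tilde u^\eps(t_1)-u^\eps(t_1)\|_{\Sigma^2}=O(e^{-B\La})\quad\text{for every }B>0.
\end{equation}

\smallbreak\noindent\emph{Step 2: the interval $[t_1,t_2]$.}
Let $v,\tilde v$ be obtained from $\mathsf v,\tilde{\mathsf v}$ by setting $\vt=\vt(z)$. Let $u_{\rm app},\tilde u_{\rm app}$ be given by \eqref{eq:lens}. Their residuals, in the equations for $u^\eps$ and $\tilde u^\eps$, have three sources.
\begin{itemize}
\item The truncation of $\mathcal T$, which is estimated by \eqref{eq:TN}.
\item The term $V^\eps-V^0$. It is $O(|y|^2)$, and vanishes for $|y|\le c/\sqrt\eps$, because $V$ is a quadratic polynomial near $x(t)$ for $t\ge t_1$.
\item For $\tilde u_{\rm app}$, the difference $\eps^{-1}P(x(t)+\sqrt\eps\rho z)-\mathsf p(t,z,\vt(z))$. It is bounded. For $|z|\le c\La^5$, it vanishes if $|b|\le\La^5$, and is $O(e^{-\La^{10}/4})$ otherwise.
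\end{itemize}
The profiles are $O(e^{-\sqrt{|z|}})$, so the residuals are $O(e^{-c\La^2})$ in $L^2$. In $\Sigma^4$, they are bounded by powers of $\La$ and $1/\eps$, hence by $e^{C\La}$. By interpolation, they are $O(e^{-c\La^2})$ in $\Sigma^2$.

We have $\|u_{\rm app}\|_{L^\infty}\le Cm\rho^{-d/2}$, so $\int\|u_{\rm app}\|_{L^\infty}^{2\si}dt\le C\La$. The first two derivatives of $u_{\rm app}$ are bounded by a power of $\La$. The same holds for $\tilde u_{\rm app}$. So Lemma~\ref{lem:S} applies with $j=2$, $\hbar$ a negative power of $\La$, and $\mathcal N\le C\La$. In view of \eqref{eq:t1},
\begin{equation}\label{eq:t2}
\|(u^\eps-u_{\rm app})(t_2)\|_{L^2}+\|(\tilde u^\eps-\tilde u_{\rm app})(t_2)\|_{L^2}\le e^{-\La}.
\end{equation}

\smallbreak\noindent\emph{Step 3: the lower bound.}
By Lemma~\ref{lem:inst}, $|(\tilde{\mathsf v}-\mathsf v)(t_2,0,\vt^0)|\ge c\La^{-12}$ for some $\vt^0$. Choose $z^0=O(h)$ with $\vt(z^0)=\vt^0$. Since $|\nabla_z(\tilde{\mathsf v}-\mathsf v)|\le C\La^{-6}$, we get $|(\tilde v-v)(t_2,z^0)|\ge c\La^{-12}$. Also $|\nabla(\tilde v-v)|\le C/h$. Therefore
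\[
\|(\tilde v-v)(t_2)\|_{L^2(|z|\le1)}\ge c\La^{-12}(h\La^{-12})^{d/2}\ge c\La^{-69}.
\]
Since $m\ge\La^{-s_cK}$, the proposition follows from \eqref{eq:lens}, \eqref{eq:param} and \eqref{eq:t2}.\qed

\subsection{End of the proof of Theorem~\ref{theo:sharp}}
Let $(k_n)$ be a sequence in which every integer $k\ge2$ occurs infinitely often. For each $k$, fix $K=K(k)$ as in Proposition~\ref{prop:step}, with in addition $(1-s_c)K\ge230$. We construct admissible potentials $V_n$, and a nonincreasing sequence $\eta_n>0$, starting from $V_0$ and $\eta_0=1$.

Given $V_{n-1}$ and $\eta_{n-1}$, apply Proposition~\ref{prop:step} with $V=V_{n-1}$, $k=k_n$ and $L=n+2$. Take $\La=\La_n\ge n$ so large that
\[
\|\tilde V-V_{n-1}\|_{C^{n+1}}\le2^{-n}\eta_{n-1},\quad T\le2K\log\log\frac1\eps,\quad\La\le\Big(\log\frac1\eps\Big)^2.
\]
The two potentials have the same envelope $u$. By the triangle inequality, at least one of them satisfies
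\begin{equation}\label{eq:fail}
\|u^\eps(t_2)-u(t_2)\|_{L^2(|y|\le\La^{41-K})}>\frac13\La^{-s_cK-70}.
\end{equation}
Call it $V_n$. Now keep $\eps$, $a$ and $T$ fixed. By Lemma~\ref{lem:S}, there is $\eta_n\le\eta_{n-1}$ such that \eqref{eq:fail} persists for every potential $V$ satisfying Assumption~\ref{hyp:V}, $V-V_n=O(|x'|^3)$ and $\|V-V_n\|_{C^2}\le\eta_n$.

The sequence $V_n-V_0$ converges in every $C^j$ norm. The limit $V$ of $V_n$ satisfies Assumption~\ref{hyp:V}, and \eqref{eq:fail} holds for $V$ at every stage $n$. The initial points $(x(-T),\dot x(-T))$ tend to $(0,0)$, and the elapsed time is $t_2+T\le2K\log\log\frac1\eps$.

The $L^2$ lower bound of the theorem follows from \eqref{eq:fail}. Let $s'=(1+s_c)/2<1$. Since $d\ge2$, H\"older and Sobolev inequalities give $\|f\|_{L^2(|y|\le\varrho)}\le C\varrho^{s'}\|f\|_{H^1}$. Hence
\[
\|u^\eps(t_2)-u(t_2)\|_\Sigma\ge c\La^{(1-s_c)K/2-111}\ge c\La\to\infty.
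\]
It remains to keep the indices $n$ such that $k_n=\max(k,2)$.\qed

\section{Nonlinear superposition}\label{sec:superposition}

We first bound the time during which two trajectories are close. The argument uses neither the dimension nor the classical energies.

\begin{lemma}\label{lem:meet}
If $(x_j,\xi_j)\ne(x_k,\xi_k)$, there exists $C$ such that for all $t,\eta>0$,
\[
\big|\{s\in[0,t]:\ |x_j(s)-x_k(s)|\le\eta\}\big|\le C\eta e^{Ct}.
\]
\end{lemma}
\begin{proof}
The function $X=x_j-x_k$ satisfies $|\ddot X|\le C|X|$. By Gronwall's lemma, applied backward in time, $|X|+|\dot X|\ge2c_0e^{-C_0t}$ on $[0,t]$. We may assume $\eta\le c_0e^{-C_0t}$, since the estimate is trivial otherwise.

Split $[0,t]$ into intervals of a small fixed length. Suppose that one of them contains a point $s_0$ with $|X(s_0)|\le\eta$. Then $|\dot X(s_0)|\ge c_0e^{-C_0t}\ge|X(s_0)|$. On that interval, $|\ddot X|\le C|\dot X(s_0)|$, and Taylor's formula gives
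\[
|X(s)-X(s_0)|\ge\frac12|s-s_0||\dot X(s_0)|.
\]
So $|X(s)|\le\eta$ forces $|s-s_0|\le4c_0^{-1}\eta e^{C_0t}$. Sum over the $O(1+t)$ intervals.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:superposition}]
Let $\psi_j^\eps$ be the exact solution issued from the $j$-th packet alone. By Theorem~\ref{theo:main}, it suffices to estimate $\psi^\eps-\sum\psi_j^\eps$.

Apply the change of unknown \eqref{eq:chg} attached to the first trajectory to $\psi^\eps$ and to all the $\psi_j^\eps$. We obtain solutions $v,v_j$ to \eqref{eq:W}, with the same $W\in\mathcal W$ and with masses bounded independently of $\eps$. So all of them satisfy \eqref{eq:theta}. Moreover,
\[
|v_j(t,y)|=|u_j^\eps(t,y-y_j(t))|,\qquad y_j=\frac{x_j-x_1}{\sqrt\eps},\qquad\|u_j^\eps(t)\|_\Sigma\le Ce^{Ct}.
\]
Lemma~\ref{lem:lin} gives
\[
\Big\|v(t)-\sum_jv_j(t)\Big\|_{L^2}\le Ce^{Ct}\|f\|_{L^{q'}([0,t];L^{r'})},\qquad f=F\Big(\sum_jv_j\Big)-\sum_jF(v_j).
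\]
We have $|f|\le C\sum_{j\ne k}|v_j|^{2\si}|v_k|$. Since $H^1\subset L^r$, $\|f(s)\|_{L^{r'}}\le Ce^{Cs}$ for all $s$.

Suppose that $|x_j(s)-x_k(s)|\ge\eps^{1/4}$ for all $j\ne k$. Then every $y$ is at distance at least $\frac12\eps^{-1/4}$ from one of the points $y_j(s),y_k(s)$. Interpolating between $L^2$ and a Sobolev exponent larger than $r$, we have
\[
\|\phi\|_{L^r(|y|\ge\varrho)}\le C\varrho^{-\gamma_1}\|\phi\|_\Sigma
\]
for some $\gamma_1>0$. At such times, therefore, $\|f(s)\|_{L^{r'}}\le C\eps^{\gamma_2}e^{Cs}$ for some $\gamma_2>0$. By Lemma~\ref{lem:meet}, the remaining times in $[0,t]$ have measure at most $C\eps^{1/4}e^{Ct}$. The theorem follows.
\end{proof}

\end{document}
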